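\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\title[Restricted projections in positive characteristic]{Sharp dimension bounds for restricted families of projections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\rev}{\operatorname{rev}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

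\begin{document}

\begin{abstract}
Let $K$ be a local field of characteristic $p>0$. We study the projections of a Borel set $A\subset K^n$ onto the $m$-dimensional osculating spaces of a curve. For the moment curve and $1\le m<n$, the restricted projection theorem, $\dim\pi_\theta(A)=\min\{\dim A,m\}$ for every $A$ and almost every $\theta$, holds if and only if $n\le p$. For all $n$ and all $m\le p$, we determine the sharp almost sure lower bound. It is an explicit staircase function of $\dim A$. The bound extends to analytic curves, for which it is governed by the order sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of the Hausdorff dimension of a set survives under a one-parameter family of projections, if the ground field has positive characteristic? Over the reals, Marstrand \cite{Mar} and Mattila \cite{Mat} proved that almost every projection of a Borel set $A\subset\R^n$ onto an $m$-plane has dimension $\min\{\dim A,m\}$. F\"assler and Orponen \cite{FO} conjectured that in $\R^3$ the same is true along a single curved family of lines or planes. This became known as the \emph{restricted projection problem}.

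In characteristic zero the problem is now well understood. The conjecture was proved for lines by K\"aenm\"aki, Orponen and Venieri \cite{KOV} for a model curve and by Pramanik, Yang and Zahl \cite{PYZ} in general. For planes it was proved by Gan, Guo, Guth, Harris, Maldague and Wang \cite{G6}. Gan, Guo and Wang \cite{GGW} treated the osculating spaces of non-degenerate curves in $\R^n$, for all $n$ and $m$. Motivated by the role of these theorems in effective equidistribution, Johnsrude and Lin \cite{JL} proved the analogue for the moment curve in $\Q_p^n$, $p>n$. Recently Lou \cite{Lou} showed that, for polynomial families over $\Q_p$, almost every projection has the largest dimension occurring in the family.

The remaining local fields are the fields $K=\F_q((t))$, where $q$ is a power of a prime $p$. The Kakeya conjecture over $K$ is a theorem of Salvatore \cite{Sal}, but we know of no earlier restricted projection theorem in this setting. Write $\cO=\F_q[[t]]$. If $P$ is a power of $p$, write
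\[ K_P=\F_q((t^P))=\{y^P:y\in K\}\quad\text{and}\quad\cO_P=\cO\cap K_P. \]
Two examples show what may go wrong. In both, a point $x\in K^n$ is viewed as the polynomial $f_x(\theta)=\sum_{j<n}x_j\theta^j$, and $n>p$.
\begin{itemize}
\item[(I)] If $f_x(\theta)=x_0+x_p\theta^p$, then $f_x'=0$. So $x\mapsto(f_x(\theta),f_x'(\theta))$ maps a fixed plane onto a line for every $\theta$.
\item[(II)] If moreover $x_0,x_p\in K_p$, then $f_x(\theta)\in K_p$. So $x\mapsto f_x(\theta)$ maps a fixed set of dimension $2/p$ onto a set of dimension $1/p$ for every $\theta$.
\end{itemize}
One may therefore ask when the real theorem remains true, and what replaces it otherwise. To state the answers, let $\cO\langle\theta\rangle$ be the ring of power series whose coefficients lie in $\cO$ and tend to zero. The \emph{Hasse derivatives} of $f\in\cO\langle\theta\rangle$ are defined by $f(\theta+h)=\sum_jD^jf(\theta)h^j$.

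\begin{definition}[Curves and their orders]
A \emph{curve} is a tuple $\gamma\in\cO\langle\theta\rangle^n$, $n\ge2$, whose components are linearly independent over $K$. An integer $j\ge0$ is an \emph{order} of $\gamma$ if $D^j\gamma$ is not a linear combination of $D^0\gamma,\ldots,D^{j-1}\gamma$ over the fraction field of $\cO\langle\theta\rangle$. The set of orders is denoted by $\cE$. For $\theta\in\cO$, the \emph{projection of rank $m$} is
\[ \pi_\theta^m(x):=(x\cdot D^i\gamma(\theta))_{0\le i<m}\in K^m. \]
\end{definition}

The vectors $D^j\gamma(0)$ span $K^n$, so there are exactly $n$ orders, and $0$ is one of them. For algebraic curves, this is the order sequence used by St\"ohr and Voloch \cite{SV}. The \emph{moment curve} $(1,\theta,\ldots,\theta^{n-1})$ has $\cE=\{0,\ldots,n-1\}$. Since $\gamma^{(j)}=j!D^j\gamma$, the ordinary Wronskian of a curve is non-zero exactly when $\cE=\{0,\ldots,n-1\}$ and $n\le p$. Below, $\dim$ is Hausdorff dimension, and ``almost every'' refers to Haar measure on $\cO$.

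\begin{thm}\label{classical}
Let $1\le m<n$. If the Wronskian $\det(\gamma,\gamma',\ldots,\gamma^{(n-1)})$ is not identically zero, then every Borel set $A\subset K^n$ satisfies
\[ \dim\pi^m_\theta(A)=\min\{\dim A,m\}\quad\text{for a.e. }\theta\in\cO. \]
For the moment curve, this conclusion holds if and only if $n\le p$.
\end{thm}

The main result needs no assumption on the Wronskian. Let $\bar j\in\{0,\ldots,p-1\}$ be the residue of $j$ modulo $p$, and let $P(j)$ be the largest power of $p$ dividing $j\ge1$. Assume that
\begin{equation}\label{rank} 1\le m\le p\quad\text{and}\quad\{0,\ldots,m-1\}\subset\cE. \end{equation}
This is automatic for $m=1$. Write $\kappa\in[0,m)$ as $\kappa=r+\sigma$, where $r$ is an integer and $0\le\sigma<1$. For $j\in\cE$, set
\[ d_j(\kappa):=\begin{cases}1,&\text{if }\bar j<r,\\ \sigma,&\text{if }j=r,\\[1mm] \dfrac{\lfloor P(j-r)\sigma\rfloor}{P(j-r)},&\text{if }\bar j\ge r\text{ and }j>r,\end{cases} \]
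and define
\[ \Psi(\kappa):=\sum_{j\in\cE}d_j(\kappa),\qquad\Phi(s):=\sup\{\kappa\in[0,m):\Psi(\kappa)<s\}, \]
with $\sup\emptyset=0$. For projections onto lines, the formula reads
\[ \Psi(\kappa)=\kappa+\sum_{j\in\cE\setminus\{0\}}\frac{\lfloor P(j)\kappa\rfloor}{P(j)}. \]

\begin{thm}\label{main}
Let $\gamma$ be a curve, assume \eqref{rank}, and let $A\subset K^n$ be a Borel set. If $0<\kappa<m$ and $\dim A>\Psi(\kappa)$, then
\[ \dim\{\theta\in\cO:\dim\pi_\theta^m(A)<\kappa\}<1. \]
In particular, $\dim\pi_\theta^m(A)\ge\Phi(\dim A)$ for almost every $\theta\in\cO$.
\end{thm}

Call a finite set $\cE$ of non-negative integers \emph{closed} if $j\in\cE$ and $\binom ji\not\equiv0\pmod p$ imply $i\in\cE$. The set $\{0,\ldots,n-1\}$ is closed, and so is the set of orders of every algebraic curve \cite[Corollary 1.9]{SV}.

\begin{thm}\label{sharp}
Let $\cE$ be a closed set with $n\ge2$ elements satisfying \eqref{rank}. The curve $\gamma(\theta)=(\theta^j)_{j\in\cE}$ has $\cE$ as its set of orders. For each $s\in[0,n]$ there is a compact set $A\subset\cO^n$ such that
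\[ \dim A=s\quad\text{and}\quad\dim\pi^m_\theta(A)\le\Phi(s)\quad\text{for every }\theta\in\cO. \]
\end{thm}

These theorems completely solve both parts of the F\"assler--Orponen problem for the moment curve in $K^3$. If $p\ge3$, the answer is the same as in $\R^3$. If $p=2$, the sharp bound for planes is
\[ \Phi(s)=\begin{cases}\min\{s,1/2\},&\text{if }0\le s\le1,\\ \min\{s-1/2,1\},&\text{if }1\le s\le2,\\ s-1,&\text{if }2\le s\le3,\end{cases} \]
and the sharp bound for lines is the minimum of this function and $1$.

Two questions are left open. For ranks $m>p$, we show that the real theorem fails for the moment curve, but we do not find the sharp bound. Also, Theorem \ref{main} is sharp among curves with a given closed set of orders, but an individual curve might obey a better bound.

The decoupling proofs in \cite{GGW,JL} start from a non-vanishing Wronskian, which is never available for $n>p$. The failure of curvature in small characteristic was noted, for the parabola, by Johnsrude \cite{Jo}. Our proof uses Shannon entropy instead, and needs no Fourier analysis or Kakeya estimate. Three of its devices are borrowed. Summing entropy over blocks of scales is the method of Hochman and Shmerkin \cite{HS}. Spreading a small amount of information over many blocks, so that a typical block is unaffected, is the principle behind Tao's entropy decrement argument \cite{Tao}. Lemma \ref{increments} is a variant of the Kaimanovich--Vershik inequality \cite{KV}.

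Section \ref{examples} contains the examples and derives Theorem \ref{classical} from Theorem \ref{main}. The latter is proved in Section \ref{mainSection}, apart from three lemmas whose proofs occupy the appendices.

A few conventions are used throughout. The valuation of $y\in K$ is $v(y)$, and $|y|=q^{-v(y)}$. The valuation of a vector is the least valuation of a coordinate. Elements of $R_k:=\cO/t^k\cO$ are identified with polynomials in $t$ of degree less than $k$, and $v(0)=k$ in $R_k$. The residue of $y$ modulo $t^b$ is $[y]_b$. Note that addition of digits involves no carries. Logarithms, entropy $H$ and mutual information $I$ are taken in base $q$. We write $a\lesssim b$ for $a\le Cb$, where the constant $C$ may change from line to line.

\section{Sets with small projections}\label{examples}

For an integer $i=\sum_ei_ep^e\ge0$ written in base $p$, put $\rev(i):=\sum_ei_ep^{-e-1}$. For $d\in[0,1]$, let
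\[ N_d:=\{i\ge0:\rev(i)<d\}\quad\text{and}\quad S_d:=\Big\{\sum_{i\in N_d}c_it^i:c_i\in\F_q\Big\}. \]
The sets $S_d$ are compact additive groups which increase with $d$, and $S_0=\{0\}$, $S_1=\cO$. If $P$ is a power of $p$ and $Pd$ is an integer, then $N_d$ is a union of $Pd$ residue classes modulo $P$. Hence
\begin{equation}\label{module} \cO_P\cdot S_d\subset S_d\quad\text{whenever }Pd\text{ is an integer}. \end{equation}
By monotonicity, $N_d$ has density $d$ for every $d\in[0,1]$. So the Haar probability measure of a product $\prod_jS_{d_j}$ gives mass $q^{-k\sum d_j+o(k)}$ to each ball of radius $q^{-k}$ meeting the product, and the product has dimension $\sum_jd_j$.

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $D^i\theta^j=\binom ji\theta^{j-i}$. Thus $D^i\gamma=0$ for $i\notin\cE$, while the vectors $D^i\gamma$, $i\in\cE$, form a unitriangular matrix. This identifies the orders.

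There is nothing more to prove if $\Phi(s)=m$, so let $\kappa:=\Phi(s)=r+\sigma<m$. Since $\Psi$ is right-continuous, $\Psi(\kappa)\ge s$. Choose numbers $0\le d_j'\le d_j(\kappa)$ with sum $s$, and let $A:=\prod_{j\in\cE}S_{d_j'}$. Then $\dim A=s$, and $x_j=0$ whenever $x\in A$ and $\bar j>r$. For $i<m\le p$, Lucas' theorem gives
\[ x\cdot D^i\gamma(\theta)=\sum_{j\in\cE,\ \bar j\ge i}\binom{\bar j}{i}x_j\theta^{j-i}. \]
This vanishes for $i>r$. For $i=r$, the term $j=r$ lies in $S_\sigma$. So do the other terms, by \eqref{module}, because $\theta^{j-r}\in\cO_{P(j-r)}$ and $d_j(\kappa)\le\sigma$. Consequently $\pi_\theta^m(A)\subset\cO^r\times S_\sigma\times\{0\}$, a set of dimension $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}, assuming Theorem \ref{main}]
If the Wronskian is non-zero, then $\cE=\{0,\ldots,n-1\}$ and $n\le p$, so $\Psi(\kappa)=\kappa$. Theorem \ref{main} gives the lower bound. The upper bound holds because $\pi_\theta^m$ is Lipschitz.

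Now let $\gamma$ be the moment curve with $n>p$. Put $m':=\max\{m,p\}\le n-1$, and let $\rho$ be the residue of $m'$ modulo $p$. Note that $\rho<m$. Let $A:=\prod_{j<n}A_j$, where
\[ A_j:=\begin{cases}\cO,&\text{if }j\le m'\text{ and }\bar j<\rho,\\ \cO_p,&\text{if }j\le m'\text{ and }\bar j=\rho,\\ \{0\},&\text{otherwise}.\end{cases} \]
Since $\binom ji\equiv0\pmod p$ for $\bar j<\bar i$, we have $\pi_\theta^m(A)\subset\prod_{i<m}A_i$ for all $\theta\in\cO$. This product omits the factor $A_{m'}=\cO_p$ and includes the factor $A_\rho=\cO_p$. Its dimension is therefore smaller than both $\dim A$ and $m$.
\end{proof}

\section{Projections onto osculating spaces}\label{mainSection}

Fix $\kappa=r+\sigma$ and $s>\Psi(\kappa)$. Forgetting coordinates does not increase dimension, so we may assume that $m=r+1$. Write $\pi_\theta:=\pi_\theta^{r+1}$ and
\[ u_j(x,\theta):=x\cdot D^j\gamma(\theta),\qquad W:=\det(D^j\gamma)_{j\in\cE}. \]
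These functions are well defined modulo $t^k$, for every $k$. The series $W$ is non-zero, so it has finitely many zeros in $\cO$ by Strassman's theorem. Constants in this section depend only on $K,\gamma,\kappa$ and $s$, unless stated otherwise.

\subsection{Reduction to a single scale}

Call a set $F\subset R_k^{m}$ \emph{thin} if
\[ \#\{y'\in F:[y']_b=[y]_b\}\le q^{\kappa(k-b)}\qquad\text{for all }y\in R_k^m\text{ and }0\le b\le k. \]
This is the usual Katz--Tao non-concentration condition.

\begin{proposition}\label{discrete}
There is $\epsilon>0$ such that the following holds for all $w_0,C_0\ge1$ and all $k$ large enough in terms of $w_0$ and $C_0$. Let $\mu$ be a probability measure on $R_k^n$ giving mass at most $C_0q^{-sb}$ to each residue class modulo $t^b$, for $0\le b\le k$. Let $F_\theta\subset R_k^m$, $\theta\in R_k$, be thin sets, with $F_\theta=\emptyset$ if $v(W(\theta))>w_0$. Then
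\begin{equation}\label{goal} q^{-k}\sum_{\theta\in R_k}\mu(\pi_\theta^{-1}(F_\theta))\le q^{-\epsilon k}. \end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{discrete}]
Take $\Psi(\kappa)<s<\dim A$. By Frostman's lemma (see \cite{How} and \cite[Theorem 8.17]{MatBook}), there is a probability measure $\mu$ with compact support in $A$ which gives mass at most $C_0q^{-sb}$ to every ball of radius $q^{-b}$. After a dilation, $\spt\mu\subset\cO^n$. We also write $\mu$ for its image in $R_k^n$.

Fix $w_0$. Let $B_k$ consist of those $\theta\in R_k$ with $v(W(\theta))\le w_0$ for which some thin set $F$ satisfies $\mu(\pi_\theta^{-1}(F))\ge k^{-2}$. By Proposition \ref{discrete}, $\#B_k\le k^2q^{(1-\epsilon)k}$ for large $k$. So the set of $\theta\in\cO$ with $[\theta]_k\in B_k$ for infinitely many $k$ has dimension at most $1-\epsilon$.

Suppose that $v(W(\theta))\le w_0$ and $\dim\pi_\theta(\spt\mu)<\kappa$. Given $k_1\ge w_0$, the compact set $\pi_\theta(\spt\mu)$ has a finite cover by balls whose radii $\rho_i$ satisfy $\sum\rho_i^\kappa<q^{-\kappa k_1}$. Choose such a cover with as few balls as possible. For each $k$, its balls of radius $q^{-k}$ form a thin set: otherwise several of them could be replaced by one larger ball without increasing the sum. Only indices $k>k_1$ occur, and $\sum_{k\ge2}k^{-2}<1$. Hence $[\theta]_k\in B_k$ for some $k>k_1$. As $k_1$ is arbitrary, this happens for infinitely many $k$.

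Taking the union over $w_0$ and adding the zeros of $W$, we see that the exceptional set has dimension at most $1-\epsilon$. The last assertion of the theorem follows by using a sequence of values of $\kappa$ tending to $\Phi(\dim A)$.
\end{proof}

\subsection{Overview of the proof}

Suppose for a moment that $m=1$. If \eqref{goal} fails, one finds a random parameter $\theta$ and two random points $x_0,x_1$ with the same projection at $\theta$. The parameter is nearly independent of $x_0$, and also nearly independent of $x_1$, although it is far from independent of the pair.

For $\omega$ at a given distance from $\theta$, the difference $\pi_\omega(x_1)-\pi_\omega(x_0)$ is usually dominated by one Taylor term $z_j(\omega-\theta)^j$. So the corresponding blocks of digits $Y_0,Y_1$ of the two projections satisfy
\[ Y_1=Y_0+Z\vartheta^j. \]
Here $\vartheta$ is a block of digits of $\omega-\theta$, and $Z$ consists of the leading digits of $z_j$. One short string of leading digits serves all distances at once, so conditioning on it hardly affects a typical block. Thus $\vartheta$ remains nearly independent of $Y_0$ and of $Y_1$. This forces $Y_0$ to have as much entropy as a line over $K_{P(j)}$.

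The surplus $s>\Psi(\kappa)$ lets us find $\lfloor P(j)\kappa\rfloor+1$ such lines which are linearly independent. Together they have dimension greater than $\kappa$. Summing over the blocks then contradicts the thinness of $F_\omega$.

Three lemmas are needed. The first produces the independent lines.

\begin{lemma}[Random constraints lemma]\label{constraints}
Let $P$ be a power of $p$, and let $V\subset K$ be a $K_P$-subspace of dimension at most $d$. Let $\Pi\colon\cO\to\cO_P^{d}$ be a Haar-random $\cO_P$-linear map, and let $w\ge P$. With probability at least $1-Cq^{-w/C}$, where $C=C(q,P,d)$, every $z\in\cO\setminus\{0\}$ with $v(\Pi z)>v(z)+w$ satisfies
\[ v(z-y)\le v(z)+2w\quad\text{for all }y\in V. \]
\end{lemma}

The second turns the two independence properties into entropy. All random variables in it take finitely many values.

\begin{lemma}[Independent increments lemma]\label{increments}
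Let $Y,\vartheta,U$ be random variables, with $Y$ in a finite abelian group $G$ and $\vartheta\in R_L$. Let $\phi_1,\ldots,\phi_M\colon R_L\to G$ be maps which may depend on $U$. Assume that
\[ H(\vartheta\mid Y,U)\ge L-e\quad\text{and}\quad H(\vartheta\mid Y+\phi_a(\vartheta),U)\ge L-e,\quad 1\le a\le M. \]
If $\vartheta_1,\ldots,\vartheta_M$ are conditionally independent copies of $\vartheta$ given $(Y,U)$, then
\[ H(Y\mid U)\ge H\Big(\sum_a\phi_a(\vartheta_a)\,\Big|\,Y,U\Big)-M^2e. \]
\end{lemma}

The third is used to estimate the right hand side.

\begin{lemma}[Jacobian lemma]\label{jacobian}
Let $f\colon\cO^M\to\cO^M$ be a polynomial map with coefficients in $\cO$, whose Jacobian determinant is not the zero polynomial. If $L\ge1$ and $y\in R_L^M$ is random with $H(y)\ge ML-e$, then its image in $R_L^M$ satisfies
\[ H(f(y))\ge ML-C_f(e+\log(L+1)). \]
\end{lemma}

\subsection{The details}

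\begin{proof}[Proof of Proposition \ref{discrete}]
Split the orders into
\[ \cE_1:=\{j\in\cE:j>r\text{ and }\bar j\ge r\}\quad\text{and}\quad\cE_0:=\cE\setminus\cE_1\supset\{0,\ldots,r\}. \]
For $j\in\cE_1$, write $P_j:=P(j-r)$ and $n_j:=\lfloor P_j\sigma\rfloor$. Thus
\begin{equation}\label{psi} \Psi(\kappa)=\kappa+\#\{j\in\cE_0:j>r\}+\sum_{j\in\cE_1}\frac{n_j}{P_j}. \end{equation}
Let $J:=\max\cE$, and fix an integer $N\ge1$ larger than every $n_j$. Choose $c\in(0,1/2)$ with $s(1-2c)>\Psi(\kappa)+c$. Let $\eta>0$ be small, to be fixed at the end, and put
\[ \epsilon:=\eta^2,\qquad\ell:=\lfloor\eta k\rfloor,\qquad L:=J\ell,\qquad T:=\lceil k/\ell\rceil,\qquad w:=\lceil\epsilon k\rceil. \]
No constant $C$ below depends on $\eta$. We assume that $\epsilon\le c/2$, that $w<L$, and that $k$ is large in terms of $\eta,w_0,C_0$. In particular, $w_0$ and $\log(L+1)$ are at most $\epsilon k$.

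Assume that \eqref{goal} fails. Let $\PP_0$ be the product of $\mu$ and the uniform distribution on $R_k$, and let $(x_0,\theta)$ have the law $\PP_0$ conditioned on $\pi_\theta(x_0)\in F_\theta$. This law has density at most $q^{\epsilon k}$ with respect to $\PP_0$, and $v(W(\theta))\le w_0$ on its support. By Cramer's rule, $WD^j\gamma$ is an $\cO\langle\theta\rangle$-linear combination of the $D^i\gamma$ with $i\in\cE$ and $i\le j$. Consequently, for $z\in R_k^n$ and $j\ge0$,
\begin{equation}\label{cramer} v(u_j(z,\theta))\ge\min_{i\in\cE,\ i\le j}v(u_i(z,\theta))-w_0. \end{equation}
Using the adjugate of the matrix $(D^i\gamma)_{i\in\cE}$, one also gets
\begin{equation}\label{cramer2} \min_{i\in\cE}v(u_i(z,\theta))\le v(z)+w_0. \end{equation}

\medskip
\noindent\emph{Step 1: points in a common fibre.} Let $\Pi=(\Pi_j)_{j\in\cE_1}$ consist of Haar-random $\cO_{P_j}$-linear maps $\Pi_j\colon\cO\to\cO_{P_j}^{n_j}$, independent of $(x_0,\theta)$. Attach to $(x_0,\theta)$ the label
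\[ \Lambda:=\Big(\theta,\ (u_j(x_0,\theta))_{j\in\cE_0},\ ([\Pi_ju_j(x_0,\theta)]_k)_{j\in\cE_1}\Big). \]
Since $\#F_\theta\le q^{\kappa k}$, formula \eqref{psi} shows that, for fixed $\Pi$, the label takes $\lesssim q^{k}q^{\Psi(\kappa)k}$ values.

Let $x_1$ be a conditionally independent copy of $x_0$ given $(\Pi,\Lambda)$. Then $(x_1,\theta)$ has the same law as $(x_0,\theta)$. With $b:=\lceil(1-2c)k\rceil$,
\begin{align*}
\PP([x_1]_b=[x_0]_b\mid\Pi)&\le\sum_{\Lambda'}\max_y\PP([x_0]_b=y,\ \Lambda=\Lambda'\mid\Pi)\\
&\lesssim q^{k}q^{\Psi(\kappa)k}\cdot q^{\epsilon k}q^{-k}C_0q^{-sb}\le C_0q^{-ck/2}.
\end{align*}
So $v(x_1-x_0)<(1-2c)k$ with probability at least $1/2$.

Now take $N$ copies $(\Pi^1,x_1),\ldots,(\Pi^N,x_N)$ of $(\Pi,x_1)$, conditionally independent given $(x_0,\theta)$, and write
\[ z_j^l:=u_j(x_l-x_0,\theta)\in R_k. \]
By construction, $z_j^l=0$ for $j\in\cE_0$, and $v(\Pi_j^lz_j^l)\ge k$ for $j\in\cE_1$. The vector $(v(z^1_j))_{j\in\cE}$ takes at most $(k+1)^n$ values. By \eqref{cramer2}, it takes some value $(a_j)_{j\in\cE}$ satisfying
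\begin{equation}\label{beta} \beta:=\min_{j\in\cE}a_j\le(1-c)k \end{equation}
with probability at least $\frac12(k+1)^{-n}$. If $\cE_1=\emptyset$, this is already a contradiction. Otherwise $\beta=\min_{j\in\cE_1}a_j$. By Jensen's inequality, the event
\begin{equation}\label{same} v(z_j^l)=a_j\quad\text{for all }j\in\cE\text{ and }1\le l\le N \end{equation}
has probability at least $(2(k+1)^n)^{-N}$.

Let $j\in\cE_1$ and $l\le n_j+1$. The map $\Pi_j^l$ is independent of the $K_{P_j}$-span of $z_j^1,\ldots,z_j^{l-1}$, so Lemma \ref{constraints} applies to this span. The total failure probability, over all $j$ and $l$, is exponentially small in $k$. Hence all the conclusions of the lemma hold on at least half of the event \eqref{same}. There, for every $j\in\cE_1$ with $a_j\le k-L$,
\begin{equation}\label{independent} v\Big(\sum_{l=1}^{n_j+1}y_lz_j^l\Big)\le a_j+\min_lv(y_l)+2Nw\qquad\text{for all }y_l\in K_{P_j}. \end{equation}
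Indeed, $v(\Pi_j^lz_j^l)\ge k>a_j+w$. So the lemma shows that the valuation of a sum of this kind exceeds that of its last term by at most $2w$. Removing the last term therefore lowers the valuation by at most $2w$, and \eqref{independent} follows by induction on the number of terms.

\medskip
\noindent\emph{Step 2: a chain of boxes.} Define
\[ \lambda(\alpha):=\min_{j\in\cE_1}(a_j+j\alpha)\quad\text{and}\quad b_i(\tau):=\min\{k,\lambda(\tau\ell)-i\tau\ell\} \]
for $0\le i\le r$ and $0\le\tau\le T$. All slopes of $\lambda$ lie in $[r+1,J]$. Thus
\[ b_i(0)=\beta,\qquad b_i(T)=k,\qquad 0\le\Delta_i(\tau):=b_i(\tau+1)-b_i(\tau)\le L. \]
A \emph{$\tau$-box} is a subset of $R_k^{r+1}$ obtained by prescribing the $i$-th coordinate modulo $t^{b_i(\tau)}$ for each $i$. By pigeonholing, there are integers $h_0\ge\cdots\ge h_T=0$ with the following property on a fraction at least $(mk+1)^{-T-1}$ of the event constructed in Step 1: for every $\tau$,
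\begin{equation}\label{counts} \text{the $\tau$-box of }\pi_\theta(x_0)\text{ contains between }q^{h_\tau}\text{ and }q^{h_\tau+1}\text{ points of }F_\theta. \end{equation}
Thinness gives
\begin{equation}\label{upper} h_0\le\kappa(k-\beta). \end{equation}

From now on we condition on \eqref{same}, \eqref{independent} and \eqref{counts}, and discard the maps $\Pi^l$. This event has probability at least $q^{-\epsilon k}$ for large $k$. Under the new law, each pair $(x_l,\theta)$ has density at most $q^{2\epsilon k}$ with respect to $\PP_0$. Its relative entropy with respect to $\PP_0$ is at least $k-H(\theta\mid x_l)$, so
\begin{equation}\label{nearly} H(\theta\mid x_l)\ge k-2\epsilon k,\qquad 0\le l\le N. \end{equation}

Let $Z$ be the collection of the units $Z_j^l:=[t^{-a_j}z_j^l]_L$, for $1\le l\le N$ and $j\in\cE_1$ with $a_j\le k-L$. Then $H(Z)\le nNL$. For $\tau\ell+L\le k$, put
\[ e_\tau:=\sum_{l=0}^N\Big(L-H\big([\theta]_{\tau\ell+L}\mid[\theta]_{\tau\ell},x_l,Z\big)\Big), \]
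and put $e_\tau:=0$ for the other $\tau$. Each digit of $\theta$ belongs to at most $J$ of the blocks $[\tau\ell,\tau\ell+L)$. By the chain rule and \eqref{nearly},
\begin{equation}\label{budget} \sum_\tau e_\tau\le J\sum_{l=0}^N\big(k-H(\theta\mid x_l,Z)\big)\lesssim\epsilon k+L\lesssim\eta k. \end{equation}

Call $\tau\in\{0,\ldots,T-1\}$ \emph{regular} if $\alpha:=\tau\ell$ has these properties:
\begin{itemize}
\item[(a)] $\alpha\ge2L$;
\item[(b)] some $j\in\cE_1$ satisfies $a_{j'}+j'\alpha\ge a_j+j\alpha+L$ for all $j'\in\cE_1\setminus\{j\}$;
\item[(c)] $\lambda(\alpha)-i\alpha\notin(k-L,k)$ for all $0\le i\le r$.
\end{itemize}
These conditions exclude a bounded number of intervals of $\alpha$, each of length at most $2L=2J\ell$. So only $\lesssim1$ indices are irregular. Set
\[ \sigma^+:=\min_{j\in\cE_1}\frac{n_j+1}{P_j}\in(\sigma,1]. \]
We claim that every regular $\tau$ satisfies
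\begin{equation}\label{key} h_\tau-h_{\tau+1}\ge\sum_{i<r}\Delta_i(\tau)+\sigma^+\Delta_r(\tau)-C(e_\tau+\epsilon k). \end{equation}

\medskip
\noindent\emph{Step 3: the Taylor expansion in one block.} Fix a regular $\tau$, let $\alpha=\tau\ell$, and let $j$ be the order from (b). Write
\[ \mathcal I:=\{0\le i\le r:a_j+(j-i)\alpha\le k-L\}. \]
If $i\notin\mathcal I$, then $b_i(\tau)=k$ and $\Delta_i(\tau)=0$, by (c). If $i\in\mathcal I$, then (b) shows that $j$ still attains the minimum defining $\lambda(\alpha+\ell)$, so
\[ b_i(\tau)=a_j+(j-i)\alpha\quad\text{and}\quad\Delta_i(\tau)=(j-i)\ell. \]
The claim is trivial if $\mathcal I=\emptyset$. Otherwise $r\in\mathcal I$ and $a_j+\alpha\le k-L$.

Introduce a new parameter $\omega\in R_k$, drawn from the conditional law of $\theta$ given $(x_0,[\theta]_\alpha)$, and conditionally independent of all the other variables. Then $(x_0,\omega)$ has the same law as $(x_0,\theta)$, and $[\omega]_\alpha=[\theta]_\alpha$. Put
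\[ \vartheta:=[t^{-\alpha}(\omega-\theta)]_L\in R_L. \]
For $0\le i\le r$, Taylor's formula reads
\[ u_i(x_l-x_0,\omega)=\sum_{j'\ge i}\binom{j'}{i}z_{j'}^l(\omega-\theta)^{j'-i}. \]
The terms with $j'\in\cE_0$ vanish. By (b), those with $j'\in\cE_1\setminus\{j\}$ are divisible by $t^{\lambda(\alpha)-i\alpha+L}$. If $j'\notin\cE$, then $j'>r$, and \eqref{cramer} gives an order $j''<j'$ with $v(z_{j'}^l)\ge a_{j''}-w_0$. When $j''\in\cE_0$, the term is divisible by $t^{k-w_0+\alpha}$ and vanishes. When $j''\in\cE_1$, it is divisible by $t^{\lambda(\alpha)-i\alpha+\alpha-w_0}$, and $\alpha-w_0\ge L$ by (a). We conclude that $u_i(x_l-x_0,\omega)=0$ for $i\notin\mathcal I$, and
\begin{equation}\label{taylor} u_i(x_l-x_0,\omega)\equiv t^{b_i(\tau)}\binom jiZ_j^l\vartheta^{j-i}\pmod{t^{b_i(\tau)+L}},\qquad i\in\mathcal I. \end{equation}

In particular, the points $\pi_\omega(x_l)$, $0\le l\le N$, all lie in one $\tau$-box. Let $U$ consist of this box together with $\omega$ and $Z$. Let
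\[ Y_l\in G:=\prod_{i\in\mathcal I}R_{\Delta_i(\tau)} \]
record the digits of $u_i(x_l,\omega)$ in the positions $[b_i(\tau),b_i(\tau+1))$, $i\in\mathcal I$. Then \eqref{taylor} says that
\begin{equation}\label{relation} Y_l=Y_0+\phi_l(\vartheta),\qquad\text{where }\phi_l(\vartheta):=\Big(\binom jiZ_j^l\vartheta^{j-i}\Big)_{i\in\mathcal I}. \end{equation}

The pair $(x_0,\omega)$ satisfies \eqref{counts}. Given $U$, the variable $Y_0$ thus selects a $(\tau+1)$-box with at least $q^{h_{\tau+1}}$ points of $F_\omega$, inside a $\tau$-box with at most $q^{h_\tau+1}$ such points. Hence
\begin{equation}\label{Yupper} H(Y_0\mid U)\le h_\tau-h_{\tau+1}+1. \end{equation}

\medskip
\noindent\emph{Step 4: the entropy of one block.} By the construction of $\omega$ and \eqref{nearly},
\[ I(\omega;\theta,x_l,Z\mid[\theta]_\alpha)\le I(\omega;x_0\mid[\theta]_\alpha)=I(\theta;x_0\mid[\theta]_\alpha)\le2\epsilon k. \]
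For every $0\le l\le N$, the pair $(Y_l,U)$ is a function of $(x_l,\omega,Z)$. Given $\omega$, knowing $\vartheta$ is the same as knowing $[\theta]_{\alpha+L}$. Therefore
\begin{align*}
H(\vartheta\mid Y_l,U)&\ge H([\theta]_{\alpha+L}\mid x_l,\omega,Z)\\
&\ge H([\theta]_{\alpha+L}\mid[\theta]_\alpha,x_l,Z)-2\epsilon k\ge L-e,
\end{align*}
where $e:=e_\tau+2\epsilon k$.

In view of \eqref{relation}, we may apply Lemma \ref{increments} with $Y=Y_0$. We use the maps $\phi_1,\ldots,\phi_{n_j+1}$, each repeated $r+1$ times, so that $M=(n_j+1)(r+1)$. Index the copies of $\vartheta$ as $\vartheta_{l,a}$, with $1\le l\le n_j+1$ and $0\le a\le r$. The lemma gives
\begin{equation}\label{Ylower} H(Y_0\mid U)\ge H(\Sigma\mid Y_0,U)-M^2e,\qquad\Sigma:=\sum_{l,a}\phi_l(\vartheta_{l,a}). \end{equation}

To estimate the entropy of $\Sigma$, put $g_i:=j-i$ for $i<r$, and $g_r:=(j-r)/P_j$. These are distinct positive integers. None is divisible by $p$, since $\bar j\ge r$. Consider the power sums
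\[ \xi_{l,i}:=\sum_{a=0}^r\vartheta_{l,a}^{g_i},\qquad 1\le l\le n_j+1,\quad 0\le i\le r. \]
The map $(\vartheta_{l,a})\mapsto\xi=(\xi_{l,i})$ has Jacobian determinant
\[ \prod_l\Big(g_0\cdots g_r\det\big(\vartheta_{l,a}^{g_i-1}\big)_{i,a}\Big). \]
This is a non-zero polynomial, because the monomials in the expansion of each determinant are distinct. The tuple $(\vartheta_{l,a})$ has entropy at least $M(L-e)$ given $(Y_0,U)$. Applying Lemma \ref{jacobian} for each value of $(Y_0,U)$ and averaging, we obtain
\begin{equation}\label{xi} H(\xi\mid Y_0,U)\ge ML-Ce. \end{equation}

Raising to the power $P_j$ is additive. Hence $\Sigma=\psi(\xi)$, where $\psi\colon R_L^M\to G$ is the group homomorphism, determined by $Z$, with components
\[ \psi_i(\xi)=\binom ji\sum_lZ_j^l\xi_{l,i}\quad(i\in\mathcal I,\ i<r),\qquad\psi_r(\xi)=\binom jr\sum_lZ_j^l\xi_{l,r}^{P_j}. \]
The binomial coefficients are non-zero modulo $p$ by Lucas' theorem, as $i\le r\le\bar j$. Different components involve different variables, so the image of $\psi$ is the product of their images.

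For $i<r$, the component $\psi_i$ is onto, since $Z_j^1$ is a unit. The image of $\psi_r$ is the set of sums $\sum_lZ_j^ly_l$ modulo $t^{\Delta_r(\tau)}$, with $y_l\in\cO_{P_j}$. By \eqref{independent}, such a sum vanishes only if $v(y_l)\ge\Delta_r(\tau)-2Nw$ for all $l$. Therefore
\[ \log\#\psi(R_L^M)\ge\sum_{i<r}\Delta_i(\tau)+\frac{n_j+1}{P_j}\big(\Delta_r(\tau)-2Nw\big). \]
Applying $\psi$ lowers entropy by at most $\log\#\ker\psi=ML-\log\#\psi(R_L^M)$. So \eqref{xi} yields
\[ H(\Sigma\mid Y_0,U)\ge\sum_{i<r}\Delta_i(\tau)+\sigma^+\Delta_r(\tau)-Ce. \]
Together with \eqref{Yupper} and \eqref{Ylower}, this proves \eqref{key}.

\medskip
\noindent\emph{Step 5: summing the blocks.} For an irregular $\tau$, we have $h_\tau\ge h_{\tau+1}$ and $\Delta_i(\tau)\le L$. Thus \eqref{key} holds with an additional error $\lesssim\eta k$, and there are only boundedly many such $\tau$. Sum over $0\le\tau<T$, using \eqref{budget} and $T\epsilon k\lesssim\eta k$. Since $\sum_\tau\Delta_i(\tau)=k-\beta$ for every $i$, the result is
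\[ h_0\ge(r+\sigma^+)(k-\beta)-C\eta k. \]
Comparing with \eqref{upper} and \eqref{beta} gives $(\sigma^+-\sigma)c\le C\eta$. The numbers $\sigma^+-\sigma>0$, $c$ and $C$ do not depend on $\eta$, $w_0$ or $C_0$. Choosing $\eta$ small enough gives a contradiction, and the proposition follows with $\epsilon=\eta^2$.
\end{proof}

\appendix

\section{Proof of the independent increments lemma}

The argument compares two ways of estimating the entropy of
\[ S:=Y+\sum_a\phi_a(\vartheta_a). \]

\begin{proof}[Proof of Lemma \ref{increments}]
Write $\Theta:=(\vartheta_1,\ldots,\vartheta_M)$. On the one hand,
\[ H(S\mid U)\ge H(S\mid Y,U)=H\Big(\sum_a\phi_a(\vartheta_a)\,\Big|\,Y,U\Big). \]
On the other hand,
\[ H(S\mid U)=H(S\mid\Theta,U)+I(S;\Theta\mid U)\le H(Y\mid U)+ML-H(\Theta\mid S,U). \]
It remains to show that $H(\Theta\mid S,U)\ge ML-M^2e$.

Let $\Theta_a$ be the tuple $\Theta$ with $\vartheta_a$ removed, and put $Y_a:=Y+\phi_a(\vartheta_a)$. Given $(\Theta_a,U)$, the variables $S$ and $Y_a$ determine each other. By the chain rule,
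\begin{align*}
H(\Theta\mid S,U)&\ge\sum_aH(\vartheta_a\mid Y_a,\Theta_a,U)\\
&=\sum_a\big(H(\vartheta_a\mid Y_a,U)-I(\vartheta_a;\Theta_a\mid Y_a,U)\big).
\end{align*}
By hypothesis, $H(\vartheta_a\mid Y_a,U)\ge L-e$. Moreover, $(\vartheta_a,Y_a,U)$ and $(\vartheta_a,Y,U)$ determine each other, so conditional independence gives
\[ I(\vartheta_a;\Theta_a\mid Y_a,U)\le(M-1)L-H(\Theta_a\mid\vartheta_a,Y,U)\le(M-1)e. \]
Each of the $M$ summands is therefore at least $L-Me$.
\end{proof}

\section{Proofs of the Jacobian and random constraints lemmas}

Both lemmas rest on a standard sublevel set estimate.

\begin{fact}\label{sublevel}
If $Q$ is a non-zero polynomial in $M$ variables over $\cO$, there is $C=C(Q)$ such that $\{y\in\cO^M:v(Q(y))\ge g\}$ has Haar measure at most $Cq^{-g/C}$ for all $g\ge0$.
\end{fact}

\begin{proof}
Constant polynomials are trivial. Otherwise, view $Q$ as a polynomial of degree $d\ge1$ in one of the variables. By induction, its leading coefficient has valuation at most $g/2$, apart from a set of measure at most $Cq^{-g/C}$ in the other variables. Fix those variables outside this set, and factor $Q$ over an algebraic closure of $K$. If $v(Q)\ge g$, the remaining variable lies within distance $q^{-g/(2d)}$ of one of the $d$ roots. This has probability at most $dq^{-g/(2d)}$.
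\end{proof}

\begin{proof}[Proof of Lemma \ref{jacobian}]
Let $g=g(y):=\min\{L,v(\det f'(y))\}$. This takes at most $L+1$ values. By Fact \ref{sublevel}, each value $g_0$ is taken at no more than $Cq^{ML-g_0/C}$ points of $R_L^M$. Hence
\[ ML-e\le H(y)\le\log(L+1)+ML+\log C-\EE[g]/C, \]
and so $\EE[g]\lesssim e+\log(L+1)$.

Suppose that $y\ne y'$, that $g=g(y)<L$, that $d:=v(y'-y)\ge g+1$, and that $f(y)\equiv f(y')$ modulo $t^L$. Then
\[ f(y')-f(y)\equiv f'(y)(y'-y)\pmod{t^{2d}}. \]
By Cramer's rule, the right hand side has valuation at most $d+g<2d$. It follows that $d\ge L-g$. Thus $g$, $f(y)$ and $[y]_{g+1}$ determine $y$ modulo $t^{L-g}$.

So, given $g$ and $f(y)$, there are at most $q^{M(2g+1)}$ possibilities for $y$. This bound is trivially valid for $g=L$ as well. Consequently
\[ H(y\mid f(y))\le\log(L+1)+M(2\EE[g]+1)\lesssim e+\log(L+1), \]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{constraints}]
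We may assume that $d':=\dim_{K_P}V\ge1$. The ring $\cO$ is a free $\cO_P$-module with basis $1,t,\ldots,t^{P-1}$. Expanding in this basis shows that
\begin{equation}\label{lipschitz} v(\Pi u)>v(u)-P,\qquad u\in\cO\setminus\{0\}. \end{equation}
The quotient $\cO/(V\cap\cO)$ is torsion-free, so a basis $y_1,\ldots,y_{d'}$ of $V\cap\cO$ extends to a basis of $\cO$. The vectors $\Pi y_1,\ldots,\Pi y_{d'}$ are therefore independent and Haar-distributed in $\cO_P^d$. Let $\delta$ be the determinant formed by their first $d'$ coordinates. By Fact \ref{sublevel}, applied over the field $K_P$, we have $v(\delta)\le w$ with probability at least $1-Cq^{-w/C}$.

Assume that this is so. For $y=\sum c_iy_i\in V\cap\cO$, Cramer's rule gives
\[ v(\Pi y)\le v(\delta)+\min_iv(c_i)\le w+v(y). \]
Now let $v(\Pi z)>v(z)+w$ and $y\in V$. We may assume that $v(z-y)>v(z)$. Then $v(y)=v(z)$, so $y\in\cO$ and $v(\Pi y)\le v(z)+w<v(\Pi z)$. Hence $v(\Pi(z-y))\le v(z)+w$, and \eqref{lipschitz} gives
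\[ v(z-y)\le v(z)+w+P\le v(z)+2w.\qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. London Math. Soc. \textbf{109} (2014), 353--381.

\bibitem{G6} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang, \emph{On restricted projections to planes in $\R^3$}, Amer. J. Math. \textbf{148} (2026), 915--960.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. \textbf{12} (2024), 535--561.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. \textbf{70} (1995), 581--604.

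\bibitem{Jo} B. Johnsrude, \emph{High-low analysis and small cap decoupling over non-Archimedean local fields}, arXiv:2409.09163.

\bibitem{JL} B. Johnsrude and Z. Lin, \emph{Restricted projections and Fourier decoupling in $\Q_p^n$}, arXiv:2406.19473.

\bibitem{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, Amer. J. Math. \textbf{147} (2025); arXiv:1708.04859.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Lou} Y. Lou, \emph{P-adic curved Kakeya sets, projection theorem and covering numbers}, arXiv:2609.22485.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. \textbf{4} (1954), 257--302.

\bibitem{Mat} P. Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

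\bibitem{MatBook} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259.

\bibitem{Sal} A. Salvatore, \emph{The Kakeya conjecture on local fields of positive characteristic}, arXiv:2202.11344.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986), 1--19.

\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\end{thebibliography}

\end{document}
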